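\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\er{{\mathbb R}}
\def\zet{{\mathbb Z}}
\def\ve{\varepsilon}
\def\one{{\mathbf 1}}
\def\cV{{\mathcal V}}
\def\Log{\operatorname{Log}}
\def\supp{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Chevet-type inequalities for variables with regular moments]
{Two-sided Chevet-type inequalities for variables with regular moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a two-sided, dimension-free Chevet-type inequality for all matrices with iid symmetric
entries such that $\|X_{i,j}\|_{2\rho}\le\alpha\|X_{i,j}\|_\rho$ for $\rho\ge1$. This class contains
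Rademacher variables and Weibull variables of every shape $r>0$; Lata{\l}a and Strzelecka treated
$r\in[1,2]$. We deduce that their formula remains true for $r\in(0,1)$. We also show that the
expected double supremum exceeds the expected single suprema by at most a factor of order
$\log^*(m\wedge n)$, and that this factor is attained for every $r\in(2,\infty]$. As applications
we obtain two-sided bounds for the $\ell_p^n\to\ell_q^m$ norms of the matrices $(a_ib_jX_{i,j})$
and for maximal norms of submatrices.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Chevet-type two-sided bounds}

Let $X=(X_{i,j})_{i\le m,j\le n}$ have iid symmetric entries, and let $S\subset\er^m$ and
$T\subset\er^n$ be nonempty and bounded. We study the supremum of
$\ip{s}{Xt}=\sum_{i,j}X_{i,j}s_it_j$ over $S\times T$. For standard Gaussian entries Chevet
\cite{Ch} showed that its mean is of the order of
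\[
\mathcal G(S,T):=\sup_{t\in T}\|t\|_2\,\Ex\sup_{s\in S}\sum_i g_is_i
+\sup_{s\in S}\|s\|_2\,\Ex\sup_{t\in T}\sum_j g_jt_j .
\]
Throughout, $(g_i)$, $(\ve_i)$ and $(X_i)$ are independent iid sequences of standard Gaussian
variables, of random signs and of copies of $X_{1,1}$, respectively. The symbols $\lesssim$ and
$\sim$ denote one-sided and two-sided inequalities up to constants which depend only on the
parameters in the subscript, and $\rho^*$ is the H\"older conjugate of $\rho$.

Gin\'e, Marcus and Zinn \cite{GMZ} found an analogue of Chevet's theorem for stable entries.
Adamczak, Lata{\l}a, Litvak, Pajor and Tomczak-Jaegermann \cite{ALLPT} proved an upper bound for
exponential entries. Lata{\l}a and Strzelecka \cite[Theorem~1]{LSChevet} considered Weibull
entries, $\Pr(|X_{i,j}|\ge x)=\exp(-x^r)$, and proved that for $r\in[1,2]$,
\begin{equation}\label{eq:LS}
\Ex\sup_{s\in S,t\in T}\ip{s}{Xt}\sim \mathcal G(S,T)
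+\sup_{t\in T}\|t\|_{r^*}\Ex\sup_{s\in S}\sum_iX_is_i
+\sup_{s\in S}\|s\|_{r^*}\Ex\sup_{t\in T}\sum_jX_jt_j .
\end{equation}
Their proof uses the description of Weibull processes by Talagrand's functionals $\gamma_2$ and
$\gamma_r$, which is tied to this range of $r$. Suprema of canonical processes have recently been
characterized for all variables with log-concave tails \cite{HWW1,BMM,HWW2}. These results concern
a single general index set, and the convex hull description they lead to fails for $r<1$
\cite{HW}. We are not aware of a two-sided Chevet-type bound, valid for all $S$ and $T$, for
Rademacher entries or for Weibull entries with $r\notin[1,2]$.

Our main result is such a bound under the sole assumption that
\begin{equation}\label{eq:reg}
0<\|X_1\|_{2\rho}\le\alpha\|X_1\|_\rho<\infty\qquad\text{for all }\rho\ge1 .
\end{equation}
Variables with log-concave tails satisfy \eqref{eq:reg} with a universal $\alpha$. Among them are
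Weibull variables with $r\in[1,\infty]$, where $r=\infty$ stands for Rademacher variables. Weibull
variables with $r<1$ satisfy \eqref{eq:reg} with $\alpha$ depending on $r$.

Let $\eta_1,\eta_2,\ldots$ be iid geometric variables, $\Pr(\eta_i=\rho)=2^{-\rho}$ for
$\rho=1,2,\ldots$, independent of all the other variables. Put
\[
N_\rho(t):=\Bigl\|\sum_jt_jX_j\Bigr\|_\rho,\qquad
\xi^\rho:=(\ve_i\one_{\{\eta_i=\rho\}})_i,\qquad
\Lambda(S,T):=\Ex\sup_{s\in S,t\in T}\sum_{\rho=1}^\infty N_\rho(t)\,|\ip{s}{\xi^\rho}| .
\]
The quantity $\Lambda(S,T)$ plays the role of the first summand of $\mathcal G(S,T)$. It involves
only the $m$ pairs $(\ve_i,\eta_i)$, and $t$ enters it only through the deterministic norms
$N_\rho(t)$.

\begin{thm}\label{thm:main}
Let $X_{i,j}$ be iid symmetric variables satisfying \eqref{eq:reg}. For all nonempty bounded sets
$S\subset\er^m$, $T\subset\er^n$ and all $s_0\in S$, $t_0\in T$,
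\begin{align}
\Ex\sup_{s\in S,t\in T}|\ip{s}{Xt}|&\sim_\alpha\Lambda(S,T)+\Lambda(T,S),\label{eq:mainabs}\\
\Ex\sup_{s\in S,t\in T}\ip{s}{Xt}&\sim_\alpha\Lambda(S-s_0,T)+\Lambda(T-t_0,S).\label{eq:main}
\end{align}
\end{thm}

Condition \eqref{eq:reg} is also necessary for \eqref{eq:mainabs} to hold with dimension-free
constants. Indeed, take an integer $\rho$, $m=4^\rho$, $S=\{e_1,\ldots,e_m\}$ and $T=\{1\}$. Then
the left-hand side is at most $4\|X_1\|_\rho$, while $\Lambda(S,T)\ge\frac12\|X_1\|_{2\rho}$.

Theorem~\ref{thm:main} contains \eqref{eq:LS} and extends it to heavy tails.

\begin{cor}\label{cor:weibull}
Estimate \eqref{eq:LS} holds for every $r\in(0,2]$. For $r<1$ one puts $r^*:=\infty$, and the
constants depend on $r$.
\end{cor}

The right-hand side of \eqref{eq:LS} is comparable to
\[
M(S,T):=\sup_{t\in T}\Ex\sup_{s\in S}\ip{s}{Xt}+\sup_{s\in S}\Ex\sup_{t\in T}\ip{s}{Xt},
\]
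and so is the formula found in \cite{LSiid} for $\ell_p$-balls. The work of Lata{\l}a and
Strzelecka thus raises the question whether $M(S,T)$ always gives the right order. It does not, and
we determine the largest possible gap. Let $\Log x=\max\{1,\ln x\}$, and let $\Log^*x$ be the
least $k\ge1$ such that the $k$-th iterate of $\Log$ maps $x$ to $1$.

\begin{thm}\label{thm:logstar}
Under the assumptions of Theorem~\ref{thm:main},
\[
\tfrac12M(S,T)\le\Ex\sup_{s\in S,t\in T}\ip{s}{Xt}\lesssim_\alpha\Log^*(m\wedge n)\,M(S,T).
\]
If the entries are Weibull with $r\in(2,\infty]$, then for all $m,n$ there are sets $S,T$ with
\[
\Ex\sup_{s\in S,t\in T}\ip{s}{Xt}\gtrsim_r\Log^*(m\wedge n)\,M(S,T)>0 .
\]
\end{thm}

Thus, for Weibull entries, $M(S,T)$ gives a dimension-free two-sided bound if and only if $r\le2$.
In particular, the supremum over $t$ in $\Lambda(S,T)$ cannot in general be moved outside the
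expectation.

\subsection{Norms of random matrices}

Let $B_p^n$ be the unit ball of $\ell_p^n$, and let $(a_i^*)$ be the nonincreasing rearrangement
of $(|a_i|)$. Under \eqref{eq:reg} the order of $\Ex\|X\|_{\ell_p^n\to\ell_q^m}$ was found in
\cite[Theorem~1]{LSiid}. For the weighted matrices $(a_ib_jX_{i,j})$ it was found in
\cite[Theorem~11]{LSChevet} for Weibull entries with $r\in[1,2]$, and the case $r>2$ was left open
in \cite[Section~3.1]{LSiid}. Theorem~\ref{thm:weights} below gives the answer for every symmetric
law satisfying \eqref{eq:reg}, with constants independent of $p$ and $q$.

For symmetric sets Theorem~\ref{thm:main} reduces to a deterministic formula, and the iterated
logarithm disappears.

\begin{thm}\label{thm:sym}
Under the assumptions of Theorem~\ref{thm:main}, let $S$ and $T$ be invariant under permutations
and sign changes of the coordinates. Then
\[
\Ex\sup_{s\in S,t\in T}\ip{s}{Xt}\sim_\alpha M(S,T)\sim_\alpha
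\sup_{s\in S,t\in T}\Bigl(\sum_{i=1}^ms_i^*N_{\Log(m/i)}(t)+\sum_{j=1}^nt_j^*N_{\Log(n/j)}(s)\Bigr).
\]
\end{thm}

\begin{cor}\label{cor:sub}
Under the assumptions of Theorem~\ref{thm:main}, for $1\le k\le m$, $1\le l\le n$ and
$p,q\in[1,\infty]$,
\[
\Ex\max_{|I|=k,|J|=l}\bigl\|(X_{i,j})_{i\in I,j\in J}\bigr\|_{\ell_p^J\to\ell_q^I}
\sim_\alpha k^{1/q}\sup_{t\in B_p^l}N_{\rho_1}(t)+l^{1/p^*}\sup_{s\in B_{q^*}^k}N_{\rho_2}(s),
\]
where $\rho_1=\Log(m/k)\vee(q\wedge\Log k)$ and $\rho_2=\Log(n/l)\vee(p^*\wedge\Log l)$.
\end{cor}

For Weibull entries with $r\in[1,2]$ this is the two-sided bound of \cite[Theorem~4]{LSChevet}.
For $k=m$ and $l=n$ it is the formula of \cite[Theorem~1]{LSiid}.

The only deep results we use are the Bernoulli theorem of Bednorz and Lata{\l}a \cite{BL} and
Talagrand's majorizing measure theorem \cite{Ta}. We use them in an entropic form close to the
rate--distortion functional of Liu and Zadik \cite{LZ}. Splitting a process into a chaining part
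and a positive part is Talagrand's method, see \cite{Ta,BL,BM,HWW2}, and we bound positive parts by
the symmetrization of Gin\'e and Zinn \cite{GZ}. To compare positive processes we adapt a Fourier
argument of Li \cite{Li}; see \cite{PP} for earlier work on such processes. The main new step is a
duality argument (Lemmas~\ref{lem:dual} and~\ref{lem:stair}) which charges the entries not
controlled by chaining to their rows or to their columns.

Theorem~\ref{thm:main} and Corollary~\ref{cor:weibull} are proved in Section~\ref{sect:proofs}, and
Theorem~\ref{thm:logstar} in Section~\ref{sect:logstar}. Section~\ref{sect:weights} deals with
weighted matrices, and Section~\ref{sect:sub} with Theorem~\ref{thm:sym} and
Corollary~\ref{cor:sub}.

\section{Proofs of Chevet-type bounds}\label{sect:proofs}

From now on all constants, including those denoted by $C$, may depend on $\alpha$. In the proofs of
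\eqref{eq:mainabs} and of \eqref{eq:logstar} below we assume, by approximation and homogeneity, that
\begin{equation}\label{eq:norm}
S,T\text{ are finite},\qquad\max_{s\in S}\|s\|_2=\max_{t\in T}\|t\|_2=\|X_1\|_2=1 .
\end{equation}

\subsection{Preliminaries}

Put $h(\rho)=\|X_1\|_\rho$, so that $h(2)=1$, and $\beta=\frac12\vee\log_2\alpha$. By
\cite[Lemma~4.1]{LSmom},
\begin{equation}\label{eq:growth}
N_{\rho}(t)\lesssim(\rho/\rho')^\beta N_{\rho'}(t)\quad\text{for }\rho\ge\rho'\ge1,
\qquad\text{so}\qquad\|t\|_2\lesssim N_\rho(t)\lesssim\rho^\beta\|t\|_2 .
\end{equation}
Apply the Paley--Zygmund inequality to $|\sum_jt_jX_j|^{1\vee c\rho}$ with a small $c=c(\alpha)$.
By \eqref{eq:growth} this gives
\begin{equation}\label{eq:PZ}
\Pr\Bigl(\sum_jt_jX_j\ge N_\rho(t)/C\Bigr)\ge2^{-\rho/2}/C .
\end{equation}
Consequently,
\begin{equation}\label{eq:levels}
\sum_{j\in J}|t_j|h(\rho_j)\lesssim N_\rho(t)\qquad\text{if }\rho_j\ge1\text{ and }
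\sum_{j\in J}\rho_j\le\rho .
\end{equation}
Indeed, with probability at least $e^{-C\rho}$ we have $t_jX_j\ge|t_j|h(\rho_j)/C$ for all $j\in J$
and $\sum_{j\notin J}t_jX_j\ge0$. Hitczenko's estimate \cite{Hi} and Jensen's inequality yield
\begin{equation}\label{eq:Hit}
\inf_{t=t'+t''}\bigl(\|t'\|_1+\sqrt\rho\,\|t''\|_2\bigr)\sim\Bigl\|\sum_j\ve_jt_j\Bigr\|_\rho
\lesssim N_\rho(t).
\end{equation}
By Markov's inequality, for any random variable $Y$,
\begin{equation}\label{eq:dom}
|Y|\text{ is stochastically dominated by }2\|Y\|_{\eta_1}.
\end{equation}

Let $\psi(x)=\ln(1+x^2)$. For a vector or a matrix $x$ let $\Psi(x)$ be the sum of $\psi$ over its
entries, and $\|x\|_2$ the Euclidean norm of its entries. We use without comment that
\begin{gather*}
\tfrac12(x^2\wedge1)\le\psi(x)\le x^2,\qquad\psi(x+y)\le2\psi(x)+2\psi(y),\qquad
\psi(\lambda x)\le\lambda^2\psi(x)\ \text{ for }\lambda\ge1,\\
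\sum_{k\in\zet}2^{-k}\psi(2^kx)\lesssim|x|,\qquad\psi(\|x\|_2)\le\Psi(x).
\end{gather*}

The Shannon entropy of a random element $Y$ with finitely many values is denoted by $H(Y)$. If
$W_y$ are random variables on the same space, possibly dependent on $Y$, then
\begin{equation}\label{eq:ent}
\Ex e^{W_y}\le e^{c(y)}\text{ for all }y\qquad\Longrightarrow\qquad\Ex W_Y\le H(Y)+\Ex c(Y).
\end{equation}
This follows from Jensen's inequality, because $\Ex\max_y\Pr(Y=y)e^{W_y-c(y)}\le1$. By
subadditivity of entropy,
$\sum_{k\ge1}2^{-k}H(Y_1,\ldots,Y_k)\le2\sum_{k\ge1}2^{-k}H(Y_k)$.

For a finite set $U\subset\er^d$ let $b(U)=\Ex\max_{u\in U}|\sum_i\ve_iu_i|$. Under \eqref{eq:norm},
\begin{equation}\label{eq:b}
1\lesssim b(S)\lesssim\max_{t\in T}\Lambda(S,\{t\})\le\Lambda(S,T).
\end{equation}

\begin{lem}\label{lem:BL}
Let $U\subset\er^d$ be finite with $\max_{u\in U}\|u\|_2=1$. There are maps
$\pi_k\colon U\to\er^d$, $k\in\zet$, equal to $0$ for $k\le0$ and to the identity for large $k$,
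such that every $U$-valued random vector $u$ satisfies
\[
\sum_{k\in\zet}2^{-k}\bigl(H(\pi_ku)+\Ex\Psi(2^k(u-\pi_ku))\bigr)\lesssim b(U).
\]
\end{lem}

\begin{proof}
The Bernoulli theorem \cite[Theorem~1.1]{BL} and the majorizing measure theorem give sets
$A_l\subset\er^d$, $l\ge0$, with $|A_l|\le2^{2^l}$, and a decomposition $u=u'+u''$ of each
$u\in U$, such that
\[
\|u''\|_1+\sum_{l\ge0}2^{l/2}d_l\lesssim b(U),\qquad\text{where }d_l=\min_{x\in A_l}\|u'-x\|_2 .
\]
For $k\ge1$ let $l_k$ be the least $l$ with $2^kd_l\le2^{l/2}$, and let $\pi_ku$ be a point of
$A_{l_k}$ nearest to $u'$. Then $H(\pi_ku)\le H(l_k)+\Ex2^{l_k}\lesssim\Ex2^{l_k}$ and
$\Psi(2^k(u-\pi_ku))\lesssim2^{l_k}+\Psi(2^ku'')$. Moreover,
\[
\sum_{k\ge1}2^{-k}2^{l_k}\le\sum_{k\ge1}2^{-k}\Bigl(1+\sum_l2^l\one_{\{2^{-k}<2^{-l/2}d_l\}}\Bigr)
\le1+2\sum_l2^{l/2}d_l .
\]
The terms with $k\le0$ add up to at most $2\lesssim b(U)$. Replacing $\pi_k$ by the identity for
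$k>k_0$ adds at most $2^{-k_0}\ln|U|$, which is less than $1$ for large $k_0$.
\end{proof}

Let $(x^k)_{k\in\zet}$ be a sequence in a Euclidean space with $x^k=0$ for $k\le0$ and $x^k=x$ for
large $k$. Put $x^\infty=x$ and
\begin{equation}\label{eq:stop}
\kappa=\min\{k\colon\|x^{k+1}-x^k\|_2>2^{-k}\},\qquad
\tau=\max\{2^{-k}\colon\|x-x^k\|_2>2^{-k-1}\},
\end{equation}
where $\min\emptyset=\infty$ and $\max\emptyset=0$. Then $\kappa\ge0$ and
\begin{equation}\label{eq:stop2}
\|x^\kappa-x^k\|_2\le2^{1-k}\quad\text{for }k\le\kappa,\qquad\|x-x^\kappa\|_2\le5\tau .
\end{equation}
The first bound is clear. For the second, $\tau=0$ forces $\kappa=\infty$, while $\tau=2^{-l}$ gives
$\kappa\ge l-1$ and $\|x-x^{l-1}\|_2\le\tau$.

\begin{lem}\label{lem:dec}
Let $U$ and $\pi_k$ be as in Lemma~\ref{lem:BL}, where $U$ consists of $m\times n$ matrices $u$ with
rows $u_i$. For $L\ge1$ let $\kappa_i^L(u)$ be the index $\kappa$ of the sequence
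$x^k=L(\pi_ku)_i$, and let $a^L(u)$ be the matrix whose $i$-th row is the $i$-th row of
$\pi_{\kappa_i^L(u)}u$. Then
\begin{equation}\label{eq:dec1}
\max_{u\in U}\sum_i\|u_i-a_i^L(u)\|_2\lesssim Lb(U).
\end{equation}
Moreover, if $\ve_{i,j}$ are further independent signs, then for every $\rho$,
\begin{equation}\label{eq:dec2}
\Ex\max_{u\in U}\Bigl\|\sum_i\xi_i^\rho a_i^L(u)\Bigr\|_2
+\Ex\max_{u\in U}\Bigl|\sum_{i,j}\xi_i^\rho\ve_{i,j}a_{i,j}^L(u)\Bigr|
\lesssim(L^{-1}+2^{-\rho}L)\,b(U).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:stop2},
\[
L\|u_i-a_i^L(u)\|_2\lesssim\sum_k2^{-k}\psi\bigl(2^kL\|(u-\pi_ku)_i\|_2\bigr)
\le L^2\sum_k2^{-k}\Psi\bigl(2^k(u-\pi_ku)_i\bigr).
\]
So \eqref{eq:dec1} follows from Lemma~\ref{lem:BL} applied to a constant $u$.

Let $Z(x)$ be either $\|\sum_i\xi_i^\rho x_i\|_2$ or $|\sum_{i,j}\xi_i^\rho\ve_{i,j}x_{i,j}|$. If
$\max_i\|x_i\|_2\le1$, then
\[
\Ex e^{Z(x)}\le2\Ex\cosh Z(x)\le2\exp(2^{-\rho}\|x\|_2^2).
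\]
In the first case we used that the even moments of $Z(x)$ are at most those of
$\sum_i\xi_i^\rho\|x_i\|_2$, as one sees by expanding the powers. Let $u$ be a random maximizer of
$Z(a^L(u))$. Write $a^L(u)=\sum_{k\ge0}y^k$, where
$y_i^k=(\pi_{k+1}u-\pi_ku)_i\one_{\{k<\kappa_i^L(u)\}}$. The matrix $2^kLy^k$ is a function of
$\pi_1u,\ldots,\pi_{k+1}u$, and its rows have norm at most $1$. By \eqref{eq:ent},
\[
2^kL\,\Ex Z(y^k)\lesssim1+H(\pi_1u,\ldots,\pi_{k+1}u)
+2^{-\rho}L^2\,\Ex\Psi\bigl(2^k(\pi_{k+1}u-\pi_ku)\bigr).
\]
Divide by $2^kL$, sum over $k$ and use Lemma~\ref{lem:BL}.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
We have $\Lambda(S,T)\lesssim\Ex\sup_{s\in S,t\in T}|\ip{s}{Xt}|$.
\end{prop}

\begin{proof}
Denote the right-hand side by $K$. Let $U$ be the set of all matrices $s\otimes t=(s_it_j)$ with
$s\in S$, $t\in T$. By Jensen's inequality $b(U)\lesssim K$. Write $a^{(\rho)}$ for $a^L$ with
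$L=\rho^{\beta+2}$, and put $f_i(u,\rho)=N_\rho(u_i-a_i^{(\rho)}(u))$. For $u=s\otimes t$ we have
$N_\rho(t)|\ip{s}{\xi^\rho}|=N_\rho(\sum_i\xi_i^\rho u_i)$. Hence \eqref{eq:growth} and
\eqref{eq:dec2} give
\[
\Lambda(S,T)\le CK+\Ex\max_u\sum_if_i(u,\eta_i)\le C'K+2\Ex\max_u\sum_iY_i(u),
\qquad Y_i(u):=\ve_if_i(u,\eta_i).
\]
The second inequality is symmetrization, since $\max_u\Ex\sum_if_i(u,\eta_i)\lesssim K$ by
\eqref{eq:dec1}. Let
\[
Z_i'(u)=\sum_jX_{i,j}u_{i,j},\qquad Z_i''(u)=\eta_i^\beta\sum_j\ve_{i,j}a_{i,j}^{(\eta_i)}(u).
\]
By \eqref{eq:dec2}, $\Ex\max_u\sum_i(Z_i'(u)+Z_i''(u))\lesssim K$. As in the proofs of contraction
principles \cite{LT,Ma}, we replace the processes $Y_i$ one at a time. It is therefore enough to
find $B=B(\alpha)$ such that for every $i$ and every function $c\colon U\to\er$,
\begin{equation}\label{eq:onerow}
\Ex\max_U(c+Y_i)\le\Ex\max_U(c+BZ_i'+BZ_i'').
\end{equation}

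We may assume that $\max_Uc=c(v)=0$ for some $v\in U$. Write $\Delta F(u)=F(u)-F(v)$. The three
processes are centered, so we may replace them by $\Delta Y_i$, $\Delta Z_i'$ and $\Delta Z_i''$.
All the maxima then become nonnegative. Since
$|\Delta f_i(u,\rho)|\le N_\rho(u_i-v_i)+C\rho^\beta\|\Delta a_i^{(\rho)}(u)\|_2$, the left-hand side
of \eqref{eq:onerow} is at most $(A'+A'')/2$, where
\[
A'=\sum_\rho2^{-\rho}\max_u\bigl(c(u)+2N_\rho(u_i-v_i)\bigr)_+,\qquad
A''=\sum_\rho2^{-\rho}\max_u\bigl(c(u)+2C\rho^\beta\|\Delta a_i^{(\rho)}(u)\|_2\bigr)_+ .
\]
Note that $(c+\lambda x)_+\ge\lambda(c+x)_+$ for $c\le0$ and $\lambda\ge1$. Together with
\eqref{eq:PZ} this shows that for large $B$ and all $u,\rho$,
\[
\Ex\bigl(c(u)+B\Delta Z_i'(u)\bigr)_+\ge3\cdot2^{-\rho/2}\bigl(c(u)+2N_\rho(u_i-v_i)\bigr)_+ .
\]
Since $\sum_\rho2^{-\rho/2}\le3$, we get $A'\le\Ex\max_U(c+B\Delta Z_i')$. Next,
$\Pr(\sum_j\ve_jx_j\ge\|x\|_2/2)\gtrsim1$, so the same argument applied conditionally on $\eta_i$
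gives $A''\le\Ex\max_U(c+B\Delta Z_i'')$. By Jensen's inequality each of these two expectations is
at most the right-hand side of \eqref{eq:onerow}.
\end{proof}

\subsection{Tools for the upper bound}

Call a function $F$ on $\{0,1,2,\ldots\}^m$ a \emph{positive functional} if
$F(x)=\max_\theta\sum_if_{\theta,i}(x_i)$ for a finite family of functions $f_{\theta,i}\ge0$ with
$f_{\theta,i}(0)=0$. The proof of the next lemma is Li's argument \cite[Section~2]{Li}, transferred
from selectors to the geometric vector $\eta=(\eta_i)_{i\le m}$.

\begin{lem}\label{lem:Li}
Let $F_1,\ldots,F_d$ be positive functionals. Let $v$ be a random vector in $\{0,1,\ldots\}^m$ with
$\Ex\prod_{i\in I}2^{v_i}\one_{\{v_i\ne0\}}\le1/d$ for every nonempty $I\subset[m]$. Then
$\Ex\max_lF_l(v)\le12\max_l\Ex F_l(\eta)$.
\end{lem}

\begin{proof}
Let $\mu=\max_l\Ex F_l(\eta)$, and fix $l$ and $y>2\mu$. Put $g=\one_{\{F_l\le y\}}$, so that
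$\Ex g(\eta)\ge1/2$. Let $g(\eta)=\sum_{I\subset[m]}g_I$ be the orthogonal Hoeffding decomposition.
Let $\chi_\rho=1-2^\rho\one_{\{\rho\}}$. Then $\chi_\rho(\eta_i)$ is centered and has variance at
most $2^\rho$.

Suppose that $F_l(x)>2y$, and let $\eta'$ be an independent copy of $\eta$. If
$g(\eta)=g(\eta')=1$, then $x_i\notin\{\eta_i,\eta_i'\}$ for some $i\in\supp x$. Therefore
\[
0=\Ex g(\eta)g(\eta')\prod_{i\in\supp x}\bigl(1-\chi_{x_i}(\eta_i)\chi_{x_i}(\eta_i')\bigr)
=\sum_{I\subset\supp x}(-1)^{|I|}\Bigl(\Ex g_I\prod_{i\in I}\chi_{x_i}(\eta_i)\Bigr)^2 .
\]
By the Cauchy--Schwarz inequality,
$\frac14\le\sum_{\emptyset\ne I\subset\supp x}\Ex g_I^2\prod_{i\in I}2^{x_i}$. Integrating with
respect to the law of $v$ we obtain
\[
\Pr(F_l(v)>2y)\le\frac4d\operatorname{Var}g(\eta)\le\frac4d\Pr(F_l(\eta)>y).
\]
Sum over $l$ and integrate over $y>2\mu$.
\end{proof}

For the rest of this subsection fix a finite probability space $\Omega$ whose points have positive
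mass. Let $\cV$ be the set of all random vectors $V\colon\Omega\to[0,\infty)^m$ such that
\[
\Ex\exp\Bigl(\sum_{i\in I}V_i\Bigr)\le e^{|I|}\qquad\text{for all }I\subset[m].
\]
This set is convex and compact, and it contains $(1,\ldots,1)$. For $V\in\cV$ we write
$v_i=1\vee\lfloor V_i/2\rfloor$, so that $V_i\le4v_i$. For every $\gamma\ge0$ and every random vector
$x$ on $\Omega$,
\begin{equation}\label{eq:count}
\Ex\sum_iv_i\one_{\{v_i^\gamma|x_i|>1\}}\lesssim_\gamma H(x)+\Ex\Psi(x).
\end{equation}
Indeed, for deterministic $x$ the exponential of the sum is at most
$\prod_i(1+C_\gamma\psi(x_i)e^{V_i})$. Expanding the product shows that its mean is at most
$\exp(eC_\gamma\Psi(x))$, and \eqref{eq:ent} applies.

\begin{lem}\label{lem:rows}
Let $\pi_k$ be the maps of Lemma~\ref{lem:BL} for $S$. Let $(s,t)\colon\Omega\to S\times T$,
$V\in\cV$ and $B\ge1$. There are random variables $r_i\ge0$ and $\kappa_i\in\{0,1,\ldots,\infty\}$
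such that
\[
|s_i-(\pi_ks)_i|\le r_i+\frac{2^{1-k}}{Bv_i^\beta}\quad\text{for }k\le\kappa_i,
\qquad
\Ex\sum_i\bigl(r_iN_{v_i}(t)+v_i2^{-\kappa_i}\bigr)\lesssim_B\Lambda(S,T).
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:dec} to $S$, viewed as a set of $m\times1$ matrices. Write $a^{(\rho)}$ and
$\kappa^{(\rho)}_i$ for $a^L$ and $\kappa_i^L$ with $L=B\rho^{\beta+2}$. For $t\in T$ define the
positive functional
\begin{equation}\label{eq:F}
F_t(x)=\max_{s\in S}\sum_{i\colon x_i\ne0}|s_i-a_i^{(x_i)}(s)|\,N_{x_i}(t).
\end{equation}
Let $\emptyset\ne T'\subset T$. We symmetrize, bound the means by \eqref{eq:dec1}, and remove the
absolute values from the summands by Talagrand's contraction principle \cite[Theorem~4.12]{LT}.
Using \eqref{eq:dec2} in the last step we get
\begin{equation}\label{eq:GZ}
\begin{split}
\Ex\max_{t\in T'}F_t(\eta)
&\lesssim_Bb(S)+\Ex\max_{s\in S,t\in T'}
\Bigl|\sum_i\ve_i\bigl(s_i-a_i^{(\eta_i)}(s)\bigr)N_{\eta_i}(t)\Bigr|\\
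&\lesssim_Bb(S)+\Lambda(S,T').
\end{split}
\end{equation}

For the random pair $(s,t)$ put $r_i=|s_i-a_i^{(v_i)}(s)|$ and $\kappa_i=\kappa_i^{(v_i)}(s)$. The
first assertion follows from \eqref{eq:stop2}. Let $\tilde v_i=\lfloor V_i/2\rfloor$. Then
\[
\sum_ir_iN_{v_i}(t)\le\max_{t'\in T}F_{t'}(\tilde v)+\max_{t'\in T}F_{t'}(1,\ldots,1).
\]
Since $2^{\tilde v_i}\one_{\{\tilde v_i\ne0\}}\le e^{V_i-1}$, Lemma~\ref{lem:Li} with $d=1$ applies
to $\tilde v$ and the functional $\max_{t'}F_{t'}$. By \eqref{eq:GZ}, \eqref{eq:dec1} and
\eqref{eq:b}, the mean of the right-hand side is $\lesssim_B\Lambda(S,T)$. Finally,
\[
v_i2^{-\kappa_i}\le\sum_{k\ge0}2^{-k}v_i\one_{\{v_i^{\beta+2}B2^k|(\pi_{k+1}s-\pi_ks)_i|>1\}},
\]
so $\Ex\sum_iv_i2^{-\kappa_i}\lesssim_Bb(S)$ by \eqref{eq:count} and Lemma~\ref{lem:BL}.
\end{proof}

The next lemma turns a bound valid for all $V\in\cV$ into a family of sets of small entropy.

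\begin{lem}\label{lem:dual}
Let $c_{i,l},\sigma_{i,l}\ge0$ be random variables on $\Omega$, where $i\le m$ and $l$ runs over a
finite set. Let $\Theta$ be the maximum of $\Ex\sum_{i,l}z_{i,l}c_{i,l}$ over all $V\in\cV$ and all
random variables $z_{i,l}\in[0,1]$ with $\sum_lz_{i,l}\sigma_{i,l}\le V_i$ for every $i$. There is a
random vector $w\in[0,\infty)^m$ such that the sets $I_k=\{i\colon w_i\ge2^{-k}\}$ satisfy
\[
\sum_{k\in\zet}2^{-k}\bigl(H(I_k)+\Ex|I_k|\bigr)+\Ex\sum_{i,l}(c_{i,l}-w_i\sigma_{i,l})_+
\lesssim\Theta .
\]
\end{lem}

\begin{proof}
The number $\Theta$ is the value of a finite-dimensional convex program. Its constraints
$\sum_lz_{i,l}\sigma_{i,l}\le V_i$ are strict at $z=0$, $V=(1,\ldots,1)$. Hence there are Lagrange
multipliers $w_i(\omega)\ge0$ with
\[
\Theta=\Ex\sum_{i,l}(c_{i,l}-w_i\sigma_{i,l})_++\max_{V\in\cV}\Ex\ip{w}{V}.
\]
In particular $\sum_k2^{-k}\Ex|I_k|\le2\Ex\sum_iw_i\le2\Theta$. It remains to bound the entropies.

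Only finitely many of the events $E_{k,i}=\{2^{-k}\le w_i<2^{1-k}\}$ are nonempty. Expose their
indicators one by one, in the lexicographic order of $(k,i)$. Let $q_{k,i}$ be the conditional
probability of $E_{k,i}$ given the earlier indicators, and let $Q_{k,i}=\sum_{k'\le k}q_{k',i}$. Put
$V_i=\frac12\ln_+(1/Q_{k,i})$ on $E_{k,i}$, and $V_i=0$ on $\{w_i=0\}$.

We claim that $V\in\cV$. Let $g(x)=(x^{-1/2}-1)_+$. At each stage of the exposure put
$M_i=e^{V_i}$ if one of the exposed events $E_{k,i}$ has occurred. Otherwise put
$M_i=1+\int_Q^\infty g$, where $Q$ is the sum of $q_{k,i}$ over the exposed events $E_{k,i}$.
Exposing $E_{k,i}$ can change only $M_i$, and only in the second case. With $q=q_{k,i}$, the
conditional mean of its new value is
\[
1+qg(Q+q)+(1-q)\int_{Q+q}^\infty g\le1+\int_Q^\infty g .
\]
So $\prod_{i\in I}M_i$ is a supermartingale. It starts at $2^{|I|}$ and its final value is at least
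$\exp(\sum_{i\in I}V_i)$, which proves the claim.

An indicator with mean $q$ has entropy at most $q\ln(e/q)$, and $q\ln(e/q)\le q\ln_+(1/Q)+Q$ for all
$Q>0$. The set $I_k$ is determined by the events $E_{k',i}$ with $k'\le k$. By the chain rule,
\begin{align*}
\sum_k2^{-k}H(I_k)&\le2\sum_{k,i}2^{-k}\Ex\bigl(q_{k,i}\ln_+(1/Q_{k,i})+Q_{k,i}\bigr)\\
&=4\sum_{k,i}2^{-k}\Ex\one_{E_{k,i}}(V_i+1)\le4\Ex\sum_iw_i(V_i+1)\le8\Theta.\qedhere
\end{align*}
\end{proof}

A \emph{staircase} is a set $\{(i,j)\colon x_iy_j>1\}$ with $x\in[0,\infty)^m$ and
$y\in[0,\infty)^n$. Its intersection with a product set is again a staircase. A staircase is
determined by the sizes of its rows and columns, because a row of size $d$ meets exactly the $d$
largest columns, and these are strictly larger than the others.

\begin{lem}\label{lem:stair}
Let $\zeta_{i,j}$ be independent positive integer variables on $\Omega$ with
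$\Pr(\zeta_{i,j}=\rho)\le2^{1-\rho}$. For all random sets $I\subset[m]$, $J\subset[n]$ and all random
staircases $A_\rho\subset I\times J$,
\[
\Ex\sum_\rho\rho\,|\{(i,j)\in A_\rho\colon\zeta_{i,j}=\rho\}|
\lesssim H(I)+H(J)+\Ex(|I|+|J|)+\sum_\rho\rho2^{-\rho/12}\Ex|A_\rho| .
\]
\end{lem}

\begin{proof}
Let $\lambda_\rho=2^{\rho/12}/12$. For deterministic $I,J$ put
\[
Z_{I,J}=\max\sum_\rho\rho\bigl(|G_\rho|-|A_\rho|/\lambda_\rho\bigr),\qquad
G_\rho=\{(i,j)\in A_\rho\colon\zeta_{i,j}=\rho\},
\]
where the maximum is over all staircases $A_\rho\subset I\times J$. By \eqref{eq:ent} it suffices to
show that $\Ex2^{Z_{I,J}/4}\le e^{6(|I|+|J|)}$.

Let $\mathcal A_\rho$ be the family of sets $G\subset I\times J$ which lie in a staircase of size at
most $\lambda_\rho|G|$. The empty set is a staircase, so for a maximizing sequence all the terms are
nonnegative and $G_\rho\in\mathcal A_\rho$. The sets $G_\rho$ are disjoint. Summing over their
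possible values we get
\[
\Ex2^{Z_{I,J}/4}\le\prod_\rho\sum_{G\in\mathcal A_\rho}\bigl(2^{\rho/4}2^{1-\rho}\bigr)^{|G|}.
\]
If $\lambda_\rho<1$, then $\mathcal A_\rho=\{\emptyset\}$. Otherwise we count the sets
$G\in\mathcal A_\rho$ of size $d\ge1$ with given projections $I'\subset I$ and $J'\subset J$.
Necessarily $d\ge|I'|\vee|J'|$, and we may take the staircase inside $I'\times J'$. There are at most
$\binom{\lfloor\lambda_\rho d\rfloor+d}{d}\le(6\lambda_\rho)^d$ choices for its row sizes. The same
bound holds for its column sizes, and for the choice of $G$ inside it. Since
$(6\lambda_\rho)^32^{\rho/4}2^{1-\rho}=2^{-\rho/2}/4$, the $\rho$-th factor is at most
\[
1+\sum_{I',J'\ne\emptyset}\ \sum_{d\ge|I'|\vee|J'|}\bigl(2^{-\rho/2}/4\bigr)^d
\le\sum_{I',J'}2^{-\rho(|I'|+|J'|)/4}=(1+2^{-\rho/4})^{|I|+|J|}.
\]
It remains to note that $\sum_{\rho\ge1}2^{-\rho/4}\le6$.
\end{proof}

\subsection{The upper bound}

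\begin{prop}\label{prop:upper}
We have $\Ex\sup_{s\in S,t\in T}|\ip{s}{Xt}|\lesssim K:=\Lambda(S,T)+\Lambda(T,S)$.
\end{prop}

\begin{proof}
We may assume that $S=-S$. By \eqref{eq:b}, $1\lesssim b(S)+b(T)\lesssim K$. Let $\eta_{i,j}$ be
independent copies of $\eta_1$, fix an integer $P$, and put $\zeta_{i,j}=\eta_{i,j}\wedge P$. Let
$\Omega$ be the finite probability space generated by the $\zeta_{i,j}$ and by independent signs
$\ve_{i,j}$. By \eqref{eq:dom} and the contraction principle, letting $P\to\infty$, it is enough to
prove that
\begin{equation}\label{eq:goal}
\Ex\sum_{i,j}\ve_{i,j}h(\zeta_{i,j})s_it_j\lesssim K
\end{equation}
for every random pair $(s,t)\colon\Omega\to S\times T$, with a constant independent of $P$. Let
$\pi_k$ be the maps of Lemma~\ref{lem:BL} for $S$, and put
\[
d^k=s-\pi_ks,\qquad\Phi_x(y)=\psi(y)+\Psi(yx)\quad\text{for a vector $x$ and $y\in\er$}.
\]

\emph{Step 1. Approximations of $s$ adapted to $t$.} We construct random vectors
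$\hat s^k\in[-1,1]^m$, $k\ge1$, equal to $s$ for large $k$, such that
\begin{equation}\label{eq:step1}
\sum_{k\ge1}2^{-k}\Bigl(H(\hat s^k)+\Ex\sum_i\Phi_t\bigl(2^k(s_i-\hat s_i^k)\bigr)\Bigr)\lesssim K .
\end{equation}
Put $\sigma_{i,k}=\Psi(2^kd_i^kt)$, which vanishes for large $k$. We claim that for every $V\in\cV$,
\begin{equation}\label{eq:step1a}
\Ex\sum_i\sum_{k\ge1}2^{-k}(V_i\wedge\sigma_{i,k})\lesssim K .
\end{equation}
Take $r_i,\kappa_i$ from Lemma~\ref{lem:rows} with $B=1$, and fix $i$. The terms with $k>\kappa_i$
add up to at most $4v_i2^{-\kappa_i}$. If $k\le\kappa_i$ and $|d_i^k|>2r_i$, then $2^k|d_i^k|\le4$,
so $\sigma_{i,k}\le(2^kd_i^k)^2\lesssim\psi(2^kd_i^k)$. For any decomposition $t=t'+t''$, the terms
with $|d_i^k|\le2r_i$ add up to at most a constant times
\[
\sum_k2^{-k}\Bigl(\Psi(2^kr_it')+v_i\wedge\bigl(4^kr_i^2\|t''\|_2^2\bigr)\Bigr)
\lesssim r_i\bigl(\|t'\|_1+\sqrt{v_i}\,\|t''\|_2\bigr).
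\]
By \eqref{eq:Hit} this is $\lesssim r_iN_{v_i}(t)$ for the best decomposition. Now
\eqref{eq:step1a} follows from Lemmas~\ref{lem:BL} and~\ref{lem:rows}.

Apply Lemma~\ref{lem:dual} with $c_{i,k}=2^{-k}\sigma_{i,k}$. By \eqref{eq:step1a},
$\Theta\lesssim K$. If $i\notin I_{k+1}$, then $c_{i,k}\le2(c_{i,k}-w_i\sigma_{i,k})_+$, so
\begin{equation}\label{eq:step1b}
\sum_{k\ge1}2^{-k}\Bigl(H(I_{k+1})+\Ex|I_{k+1}|+\Ex\sum_{i\notin I_{k+1}}\sigma_{i,k}\Bigr)\lesssim K .
\end{equation}
Let $z_i^k$ be an integer nearest to $2^kd_i^k$ if $i\in I_{k+1}$, and let $z_i^k=0$ otherwise. Let
$\hat s^k$ be the coordinatewise projection of $\pi_ks+2^{-k}z^k$ onto $[-1,1]^m$. Since
$\sum_{z\in\zet}e^{-\psi(z)}<\infty$ and $|z_i^k|\le2^{k+1}|d_i^k|$, Gibbs' inequality gives
\[
H(\hat s^k)\le H(\pi_ks)+H(I_{k+1})+C\Ex|I_{k+1}|+4\Ex\Psi(2^kd^k).
\]
Moreover, $\Phi_t(2^k(s_i-\hat s_i^k))$ is at most $1$ for $i\in I_{k+1}$, and at most
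$\psi(2^kd_i^k)+\sigma_{i,k}$ otherwise. Thus \eqref{eq:step1} follows from \eqref{eq:step1b} and
Lemma~\ref{lem:BL}. Exchanging the roles of $s$ and $t$ we obtain vectors $\hat t^k$ in the same way.

\emph{Step 2. Approximations inside $S\times T$.} The \emph{$k$-profile} of a vector $x$ with
$\|x\|_2\le1$ is the sequence $(\lfloor\log_2\Phi_x(2^l)\rfloor)_{0\le l\le k+1}$. There are at most
$(2k+5)^{k+2}$ such profiles. If $x$ and $x'$ have the same $k$-profile, then
$\Phi_x(y)\sim\Phi_{x'}(y)$ for $|y|\le2^{k+1}$; for $|y|\le1$ both sides are comparable to $y^2$.

For $k\ge1$ partition $\Omega$ according to $\hat s^k$, $\hat t^k$ and the $k$-profiles of $s$ and
$t$. In each cell choose a point which minimizes
\[
\hat D_k=\sum_i\Phi_t\bigl(2^k(s_i-\hat s_i^k)\bigr)+\sum_j\Phi_s\bigl(2^k(t_j-\hat t_j^k)\bigr),
\]
and define $(s^k,t^k)$ on the cell as the value of $(s,t)$ at that point. For $k\le0$ put $s^k=0$
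and $t^k=0$. For large $k$ we have $(s^k,t^k)=(s,t)$. Let
\[
D_k=\sum_i(\Phi_t+\Phi_{t^k})\bigl(2^k(s_i-s_i^k)\bigr)
+\sum_j(\Phi_s+\Phi_{s^k})\bigl(2^k(t_j-t_j^k)\bigr).
\]
For $k\ge1$ write $s-s^k=(s-\hat s^k)-(s^k-\hat s^k)$, and similarly for $t$. Equality of the
profiles and the choice of the point give $D_k\lesssim\hat D_k$. For $k\le0$ we have
$D_k\lesssim4^k$. So \eqref{eq:step1} yields
\begin{equation}\label{eq:step2}
\sum_{k\in\zet}2^{-k}\bigl(H(s^k,t^k)+\Ex D_k\bigr)\lesssim K .
\end{equation}
Put $u=s\otimes t$ and $u^k=s^k\otimes t^k$. Then
\begin{equation}\label{eq:split}
u-u^k=(s-s^k)\otimes t+s^k\otimes(t-t^k),\qquad\text{so}\qquad\Psi(2^k(u-u^k))\le2D_k .
\end{equation}

\emph{Step 3. Chaining.} Let $\kappa_{i,j}(\rho)$ and $\tau_{i,j}(\rho)$ be given by \eqref{eq:stop}
for the sequence $x^k=h(\rho)u_{i,j}^k$. Put
\[
\tau_{i,j}=\tau_{i,j}(\zeta_{i,j}),\qquad R=\Ex\sum_{i,j}\tau_{i,j}<\infty,\qquad
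f_{i,j}^k(\rho)=2^kh(\rho)(u_{i,j}^{k+1}-u_{i,j}^k)\one_{\{k<\kappa_{i,j}(\rho)\}} .
\]
By \eqref{eq:stop2}, the left-hand side of \eqref{eq:goal} is at most
$5R+\sum_{k\ge0}2^{-k}\Ex\sum_{i,j}\ve_{i,j}f_{i,j}^k(\zeta_{i,j})$. The functions $f_{i,j}^k$ are
determined by $u^1,\ldots,u^{k+1}$. They are bounded by $1$ in absolute value, so
$f_{i,j}^k(\rho)^2\lesssim\rho^{2\beta}\psi(2^k(u_{i,j}^{k+1}-u_{i,j}^k))$. For a deterministic
function $f$ with $|f|\le1$ we have
$\Ex e^{\ve_{i,j}f(\zeta_{i,j})}\le\exp(\Ex f(\zeta_{i,j})^2)$. Thus \eqref{eq:ent} gives
\[
\Ex\sum_{i,j}\ve_{i,j}f_{i,j}^k(\zeta_{i,j})\lesssim H(u^1,\ldots,u^{k+1})
+\Ex\Psi\bigl(2^k(u^{k+1}-u^k)\bigr).
\]
By \eqref{eq:step2} and \eqref{eq:split}, the left-hand side of \eqref{eq:goal} is
$\lesssim K+R$. It remains to prove that $R\lesssim K$.

\emph{Step 4. Entries charged to rows.} Let $\lambda\ge1$ and $V\in\cV$, and let $A_i\subset[n]$ be
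random sets with $\sum_{j\in A_i}\zeta_{i,j}\le\lambda V_i$. We show that
\begin{equation}\label{eq:step4}
\Ex\sum_i\sum_{j\in A_i}\tau_{i,j}\lesssim_\lambda K .
\end{equation}
For $k\ge1$ let $\delta_k$ be the least of the numbers $2^{-l}$, $-1\le l\le k$, which is at least
$\|t-t^k\|_\infty$, and let $y_i^k=|(\pi_ks)_i-s_i^k|+\delta_k|s_i^k|$. For $k\le0$ let $y^k=0$. By
\eqref{eq:split},
\begin{equation}\label{eq:y1}
|u_{i,j}-u_{i,j}^k|\le|d_i^k||t_j|+y_i^k .
\end{equation}
The variable $\delta_k$ takes at most $k+2$ values, and
$\Psi(2^k\delta_ks^k)\le1+4\Psi(2^ks^k\otimes(t-t^k))\le1+4D_k$. So Lemma~\ref{lem:BL} and
\eqref{eq:step2} give
\begin{equation}\label{eq:y2}
\sum_{k\ge1}2^{-k}\bigl(H(y^k)+\Ex\Psi(2^ky^k)\bigr)\lesssim K .
\end{equation}
Choose $B=B(\alpha,\lambda)\ge1$ with $16h(4\lambda v)\le Bv^\beta$ for all $v\ge1$, and take
$r_i,\kappa_i$ from Lemma~\ref{lem:rows}. Let $j\in A_i$, so that $16h(\zeta_{i,j})\le Bv_i^\beta$,
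and suppose that $\tau_{i,j}=2^{-k}$. If $k\le\kappa_i$ and $Bv_i^\beta2^ky_i^k\le1$, then by
\eqref{eq:y1},
\[
2^{-k-1}<h(\zeta_{i,j})|u_{i,j}-u_{i,j}^k|\le h(\zeta_{i,j})|t_j|r_i+2^{-k-3}+2^{-k-4},
\]
and hence $\tau_{i,j}\le4h(\zeta_{i,j})|t_j|r_i$. Since $|A_i|\le4\lambda v_i$, we conclude from
\eqref{eq:levels} and \eqref{eq:growth} that
\[
\sum_{j\in A_i}\tau_{i,j}\lesssim_\lambda r_iN_{v_i}(t)+v_i2^{-\kappa_i}
+\sum_{k\ge1}2^{-k}v_i\one_{\{v_i^\beta B2^ky_i^k>1\}} .
\]
Now Lemma~\ref{lem:rows}, \eqref{eq:count} and \eqref{eq:y2} give \eqref{eq:step4}.

\emph{Step 5. The bound for $R$.} Apply Lemma~\ref{lem:dual} with $c_{i,j}=\tau_{i,j}$ and
$\sigma_{i,j}=\zeta_{i,j}$. For admissible $z$ and $V$ we may use \eqref{eq:step4} with
$A_i=\{j\colon z_{i,j}\ge1/\lambda\}$. This shows that
\[
\Theta\le\Theta_\lambda:=R/\lambda+C(\alpha,\lambda)K .
\]
We obtain a new vector $w$ with level sets $I_l$. The conclusions of Steps 2 and 3 are symmetric in
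$s$ and $t$, so the same argument for columns gives a vector $w'\in[0,\infty)^n$ with level sets
$J_l$. From here on the implied constants do not depend on $\lambda$.

If $\tau_{i,j}\ge2\zeta_{i,j}(w_i\wedge w_j')$, then
$\tau_{i,j}\le2(\tau_{i,j}-w_i\zeta_{i,j})_++2(\tau_{i,j}-w_j'\zeta_{i,j})_+$. Such entries
contribute $\lesssim\Theta_\lambda$ to $R$.

To handle the other entries, let $k(l,\rho)$ be the integer $k$ with
$2\rho2^{-l}\le2^{-k}<4\rho2^{-l}$. For fixed $\rho$ the map $l\mapsto k(l,\rho)$ is a bijection of
$\zet$. Suppose that $\zeta_{i,j}=\rho$ and $\tau_{i,j}=2^{-k}<2\rho(w_i\wedge w_j')$, where
$k=k(l,\rho)$. Then $(i,j)\in I_l\times J_l$ and $\tau_{i,j}\le4\rho2^{-l}$. By \eqref{eq:split},
the pair $(i,j)$ lies in one of the staircases
\[
\{(i,j)\colon2^{k+2}h(\rho)|s_i-s_i^k||t_j|>1\},\qquad
\{(i,j)\colon2^{k+2}h(\rho)|s_i^k||t_j-t_j^k|>1\}.
\]
Each of them has $\lesssim\rho^{2\beta}D_k$ elements. For every $l$ apply Lemma~\ref{lem:stair} to
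the intersections of these staircases with $I_l\times J_l$. It shows that the entries under
consideration contribute to $R$ at most a constant times
\[
\sum_l2^{-l}\bigl(H(I_l)+H(J_l)+\Ex|I_l|+\Ex|J_l|\bigr)
+\sum_\rho\rho^{2\beta}2^{-\rho/12}\sum_k2^{-k}\Ex D_k\lesssim\Theta_\lambda+K .
\]
Altogether $R\le C_0\bigl(R/\lambda+C(\alpha,\lambda)K+K\bigr)$ with $C_0=C_0(\alpha)\ge1$. Taking
$\lambda=2C_0$ gives $R\lesssim K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:lower} and~\ref{prop:upper} give \eqref{eq:mainabs}. By
Proposition~\ref{prop:lower} and the symmetry of $X$,
\[
\Lambda(S-s_0,T)\lesssim\Ex\sup_{s,t}|\ip{s}{Xt}-\ip{s_0}{Xt}|\le2\Ex\sup_{s,t}\ip{s}{Xt},
\]
and the same holds for $\Lambda(T-t_0,S)$. For the upper bound in \eqref{eq:main} write
\[
\ip{s}{Xt}=\ip{s-s_0}{X(t-t_0)}+\ip{s-s_0}{Xt_0}+\ip{s_0}{X(t-t_0)}+\ip{s_0}{Xt_0}.
\]
For the first term we use \eqref{eq:mainabs}, the bound
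$\Lambda(S-s_0,T-t_0)\le2\Lambda(S-s_0,T)$ and its analogue with $S$ and $T$ exchanged. The vector
$Xt_0$ has iid symmetric coordinates. By \eqref{eq:dom} and the contraction principle, the second
term therefore contributes at most $2\Lambda(S-s_0,\{t_0\})$. The third term is analogous, and the
last one is centered.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weibull}]
For $r\in(0,2]$ and $\rho\ge1$ we have
\[
N_\rho(t)\sim\sqrt\rho\,\|t\|_2+\rho^{1/r}\|t\|_{r^*}
\sim\|g_1\|_\rho\|t\|_2+\|X_1\|_\rho\|t\|_{r^*}.
\]
For $r\ge1$ this follows from \cite{GK}, with universal constants. For $r<1$ it follows from
\cite{HMO}, with constants depending on $r$; see \cite[Section~3.2]{LSiid}. By \eqref{eq:main} with
$T=\{1\}$,
\[
\Ex\sup_{s\in S}\sum_\rho\|X_1\|_\rho|\ip{s-s_0}{\xi^\rho}|\sim\Ex\sup_{s\in S}\sum_iX_is_i,
\]
and the same is true for Gaussian variables. Therefore
\[
\Lambda(S-s_0,T)\sim\sup_{t\in T}\|t\|_2\,\Ex\sup_{s\in S}\sum_ig_is_i
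+\sup_{t\in T}\|t\|_{r^*}\Ex\sup_{s\in S}\sum_iX_is_i ,
\]
and \eqref{eq:main} completes the proof.
\end{proof}

\section{The iterated logarithm}\label{sect:logstar}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:logstar}]
The lower bound is trivial. By \eqref{eq:main} we have
$\Lambda(S-s_0,\{t\})\sim\Ex\sup_s\ip{s}{Xt}$. So it suffices to prove that for all $S$ and $T$,
\begin{equation}\label{eq:logstar}
\Lambda(S,T)\lesssim\Log^*(m\wedge n)\,\mu,\qquad\mu:=\sup_{t\in T}\Lambda(S,\{t\}).
\end{equation}
Assume \eqref{eq:norm}, and let $F_t$ be given by \eqref{eq:F} with $B=1$. By \eqref{eq:b} and
\eqref{eq:GZ}, $b(S)\lesssim\mu$ and $\Ex F_t(\eta)\lesssim\mu$ for every $t\in T$. In the $\rho$-th
term of $\Lambda(S,T)$ split $s$ into $a^{(\lceil\rho/2\rceil)}(s)$ and the remainder. Then
\eqref{eq:dec2} gives
\[
\Lambda(S,T)\le C\mu+\Ex\max_{t\in T}F_t\bigl((\lceil\eta_i/2\rceil)_i\bigr).
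\]
For an interval $[P,P')$ of integers put $v_i=\lceil\eta_i/2\rceil\one_{\{P\le\eta_i<P'\}}$, and call
the interval \emph{good} if $\Ex\max_tF_t(v)\le C\mu$. It suffices to partition $[1,\infty)$ into
$\lesssim\Log^*(m\wedge n)$ good intervals. By \eqref{eq:dec1}, $[1,P_0)$ is good for any fixed
$P_0=P_0(\alpha)$.

For $P\ge10$ we have $\Ex2^{v_i}\one_{\{v_i\ne0\}}\le5\cdot2^{-P/2}\le2^{-P/4}$. By
Lemma~\ref{lem:Li}, the interval $[P,P')$ is then good provided that the following holds:
\begin{itemize}
\item[$(*)$] there is $T'\subset T$ with $|T'|\le2^{P/4}$ such that for each $t\in T$ some $t'\in T'$
satisfies $N_\rho(t)\lesssim N_\rho(t')$ for all $\rho<P'$.
\end{itemize}

Classify the nonzero $t\in T$ by the sequence
$(\lfloor\log_2(N_{2^l}(t)/\|t\|_2)\rfloor)_{0\le l\le cP}$. By \eqref{eq:growth} its first term and
its increments are bounded. So there are at most $C^{cP+1}\le2^{P/4}$ classes if $c=c(\alpha)$ is
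small and $P\ge P_0$. Taking from each class a vector of largest Euclidean norm, we get $(*)$ with
$P'=\lfloor2^{cP}\rfloor$. If $P_0$ is large, then after $\lesssim\Log^*(m\wedge n)$ such intervals
we reach some $P\ge4(m\wedge n)^2$.

It remains to show that $[P,\infty)$ is good for such $P$. If $m\le n$, then \eqref{eq:dec1} gives
\[
\Ex\max_tF_t(v)\lesssim b(S)\,\Ex\sum_iv_i^{2\beta+2}\lesssim m2^{-P/2}b(S)\lesssim\mu .
\]
If $n<m$, classify the nonzero $t\in T$ by $(\lceil n|t_j|/\|t\|_\infty\rceil)_{j\le n}$. There are
at most $(n+1)^n\le2^{P/4}$ classes. For $t,t'$ in the same class,
\[
N_\rho(t)/\|t\|_\infty\le N_\rho(t')/\|t'\|_\infty+h(\rho)\le2N_\rho(t')/\|t'\|_\infty .
\]
Taking from each class a vector of largest $\ell_\infty$-norm, we get $(*)$ with $P'=\infty$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:logstar}]
Fix an integer $D\ge1$ and put $\theta=\frac14-\frac1{2r}\in(0,\frac14]$. We build a rooted tree of
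depth $D$, numbering its vertices $1,2,\ldots$ generation by generation. A vertex $v$ of depth less
than $D$ has $2^{k_v}$ children, where $k_v=2^{Dv}$. Below, sums and maxima over $v$ refer to these
vertices only. The rows of $X$ are indexed by all vertices, and the columns are divided into
disjoint sets $J_v$ of size $k_v$. Let
\[
\lambda_v=k_v^{\theta-1/2},\qquad t^v=k_v^{-\theta-1/2}\one_{J_v}.
\]
For a branch $\omega=(v_0,\ldots,v_D)$ from the root to a leaf put
\[
s(\omega)=\sum_{d<D}\lambda_{v_d}e_{v_{d+1}},\qquad t(\omega)=\sum_{d<D}t^{v_d}.
\]
Let $S$ and $T$ be the sets of all vectors $s(\omega)$ and $t(\omega)$, respectively.

The number $n_d$ of vertices of depth at most $d$ satisfies $n_{d+1}\le n_d(1+2^{2^{Dn_d}})$, so
$\Log^*n_D\lesssim D$. At most $n_D$ rows and columns are used, and we may pad the vectors with
zeros. Hence it is enough to show that
\[
\Ex\sup_{s\in S,t\in T}\ip{s}{Xt}\gtrsim D\qquad\text{and}\qquad M(S,T)\lesssim_r1 .
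\]
(If $m\wedge n$ is too small even for $D=1$, take $\{\pm e_1\}$ for both sets.)

Choose a branch $\omega$ greedily: from $v$ pass to a child $i$ which maximizes
$\sum_{j\in J_v}X_{i,j}$. This choice depends only on the blocks
$\{\text{children of }v\}\times J_v$. So the terms of $\ip{s(\omega)}{Xt(\omega)}$ which come from
two different vertices are centered. Moreover, the event that $\omega$ passes through $v$ is
independent of the block of $v$. Among $2^k$ rows of $k$ random signs there is a row of pluses with
probability at least $1-1/e$. Thus Jensen's inequality gives
\[
\frac1k\,\Ex\max_{i\le2^k}\sum_{j\le k}X_{i,j}\ge(1-2/e)\,\Ex|X_1| ,
\]
and consequently $\Ex\ip{s(\omega)}{Xt(\omega)}\gtrsim D$.

For fixed $s\in S$ we have $\|s\|_2\le\sum_vk_v^{-1/4}\lesssim1$, so
\[
\Ex\sup_{t\in T}\ip{s}{Xt}\le\sum_v\Ex|\ip{s}{Xt^v}|\lesssim\sum_vk_v^{-\theta}\lesssim_r1 .
\]

To treat a fixed $t$, note that
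$\|\sum_{j\le k}X_j\|_\rho\lesssim\sqrt{\rho k}\,(1\wedge(k/\rho)^{2\theta})$. For $\rho\le k$ this
is the subgaussian bound. For $\rho>k$ it follows from
$|\sum_{j\le k}X_j|\le k^{1-1/r}\|(X_j)_{j\le k}\|_r$, because for finite $r$ the variables $|X_j|^r$
are standard exponential. Let $W_{v,w}$ be the maximum of $\lambda_v|(Xt^w)_i|$ over the children
$i$ of $v$. Then
\begin{equation}\label{eq:W}
\|W_{v,w}\|_{k_v}\le2\lambda_vN_{k_v}(t^w)\lesssim2^{-\theta D|v-w|}.
\end{equation}
Fix a branch $\omega'=(w_0,\ldots,w_D)$. Any branch $\omega$ follows $\omega'$ up to some vertex and
never meets it again. Hence
\[
\ip{s(\omega)}{Xt(\omega')}\le\sum_{d<D}\sum_{v\ne w_d}W_{v,w_d}
+\sum_{d<D}\lambda_{w_d}\bigl|(Xt^{w_d})_{w_{d+1}}\bigr|+\max_vW_{v,v}.
\]
The right-hand side does not depend on $\omega$. By \eqref{eq:W} its first term has mean
$\lesssim_rD2^{-\theta D}\lesssim_r1$. The second term has mean
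$\lesssim\sum_vk_v^{-1/2}\lesssim1$. Finally, $k_v\ge2v$, so \eqref{eq:W} gives
$\Pr(W_{v,v}>Cx)\le x^{-2v}$ for $x\ge1$, and the third term also has mean $\lesssim1$.
\end{proof}

\section{Matrices $(a_ib_jX_{i,j})$}\label{sect:weights}

For $a\in\er^m$, $q\in[1,\infty]$ and a function $G$ on $[1,\infty)$ let
\[
[a]_{q,G}:=\max_{i\le e^q\wedge m}a_i^*\,G(\Log i)+G(q)\,\|(a_i^*)_{i>e^q}\|_q ,
\]
where the second term is omitted if $m\le e^q$. For $b\in\er^n$ put
$G_{b,p}(\rho):=\sup_{t\in B_p^n}\|\sum_jb_jt_jX_j\|_\rho$.

\begin{thm}\label{thm:weights}
Let $X_{i,j}$ be iid symmetric variables satisfying \eqref{eq:reg}. For all $p,q\in[1,\infty]$,
$a\in\er^m$ and $b\in\er^n$,
\[
\Ex\bigl\|(a_ib_jX_{i,j})_{i\le m,j\le n}\bigr\|_{\ell_p^n\to\ell_q^m}
\sim_\alpha[a]_{q,G_{b,p}}+[b]_{p^*,G_{a,q^*}} .
\]
\end{thm}

For example, for Rademacher entries \eqref{eq:Hit} and duality give
\[
G_{b,p}(\rho)\sim\sup\bigl\{\|(b_jx_j)_j\|_{p^*}\colon\|x\|_\infty\le1,\ \|x\|_2^2\le\rho\bigr\},
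\]
which for $p\le2$ is comparable to $\|(b_j^*)_{j\le\rho}\|_{p^*}$.

\begin{proof}
We use \eqref{eq:mainabs} with $S=\{(a_is_i)_i\colon s\in B_{q^*}^m\}$ and
$T=\{(b_jt_j)_j\colon t\in B_p^n\}$. Write $G=G_{b,p}$ and assume, as we may, that $a_i=a_i^*$. By
symmetry it suffices to show that
\[
\Lambda(S,T)=\Ex\sup_{t\in T}\|(a_iN_{\eta_i}(t))_i\|_q\sim[a]_{q,G}.
\]
We have $N_\rho(t)\le G(\rho)$ on $T$, and $G$ satisfies the first bound in \eqref{eq:growth}. By
the union bound, $W=\max_i\eta_i/\Log i\ge1$ satisfies $\Ex W^\beta\lesssim1$. The upper estimate now
follows from
\begin{gather*}
\|(a_iG(\eta_i))_{i\le e^q}\|_q\le e\max_{i\le e^q}a_iG(\eta_i)
\lesssim W^\beta\max_{i\le e^q}a_iG(\Log i),\\
\Ex\|(a_iG(\eta_i))_{i>e^q}\|_q\le\|G(\eta_1)\|_q\,\|(a_i)_{i>e^q}\|_q
\lesssim G(q)\|(a_i)_{i>e^q}\|_q .
\end{gather*}

For the lower estimate fix $t\in T$. Since $\Pr(\max_{l\le i}\eta_l\ge\Log i)\gtrsim1$, we have
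$\Ex\max_{l\le i}N_{\eta_l}(t)\gtrsim N_{\Log i}(t)$. In particular
$\Lambda(S,T)\gtrsim a_iN_{\Log i}(t)$ for every $i$. If $m>e^q$, divide the indices into
consecutive blocks of length $k=\lfloor e^q\rfloor$ and keep the largest term of each full block. By
Jensen's inequality,
\[
\Lambda(S,T)\gtrsim N_{\Log k}(t)\Bigl(\sum_{l\le m/k}a_{lk}^q\Bigr)^{1/q}
\gtrsim N_q(t)\,\|(a_i)_{i>e^q}\|_q .
\]
Take the supremum over $t\in T$.
\end{proof}

\section{Symmetric sets and operator norms of submatrices}\label{sect:sub}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By the invariance of $S$ we have $\Lambda(S,T)=\Ex\sup_{s,t}\sum_is_i^*N_{\eta_i^*}(t)$. For $x\ge2$,
\[
\Pr\bigl(\eta_i^*>x\Log(m/i)\bigr)\le\binom mi2^{i(1-x\Log(m/i))}\le(2e^22^{-x})^i .
\]
So $W=\max_i\eta_i^*/\Log(m/i)\ge1$ satisfies $\Ex W^\beta\lesssim1$. On the other hand, the number
of $l\le m$ with $\eta_l\ge\Log(m/i)$ is binomial with mean at least $i$, and thus
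$\Pr(\eta_i^*\ge\Log(m/i))\ge1/2$. These two facts, \eqref{eq:growth} and
Proposition~\ref{prop:lower} give
\[
\Lambda(S,T)\lesssim\sup_{s,t}\sum_is_i^*N_{\Log(m/i)}(t)\le2\sup_t\Lambda(S,\{t\})
\lesssim M(S,T)\le2\Ex\sup_{s,t}\ip{s}{Xt}.
\]
The same holds with $S$ and $T$ exchanged, and \eqref{eq:mainabs} closes the chain of inequalities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
Apply Theorem~\ref{thm:sym} to the set $S$ of $k$-sparse vectors in $B_{q^*}^m$ and the set $T$ of
$l$-sparse vectors in $B_p^n$. By symmetry it suffices to check that
\[
\|(N_{\Log(m/i)}(t))_{i\le k}\|_q\sim k^{1/q}N_{\rho_1}(t).
\]
Replacing $q$ by $q\wedge\Log k$ changes each side by a factor of at most $e$, so we assume that
$q\le\Log k$. We have $\Log(m/i)\le\rho_1(1+q^{-1}\ln(k/i))$ for $i\le k$. Hence \eqref{eq:growth}
gives $N_{\Log(m/i)}(t)\lesssim(k/i)^{1/(2q)}N_{\rho_1}(t)$, and the upper bound follows from
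$\sum_{i\le k}(k/i)^{1/2}\le2k$. For the lower bound keep only the indices
$i\le\lceil ke^{-q}\rceil$, for which $\Log(m/i)\ge\rho_1/2$.
\end{proof}

\end{document}
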